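# Least squares in autoregression with no condition on the roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least squares fit of an autoregression of order $p$ to $N$ values of a scalar linear process started at rest. We show that, with high probability, its excess risk is at most of the order of $(p/N)\log N$, whatever the coefficients of the process. The roots may be stable, repeated, on the unit circle or explosive, and the model may be misspecified. A small-ball condition on a single innovation replaces mixing and persistence of excitation. We also show that the excess risk can be of the order of $(p/N)\log p$. Hence the worst-case sample size for a fixed accuracy is of the order of $p\log p$.

## 1. Introduction and main results

Let $N\ge2$, let $w_1,\dots,w_N$ be independent, centered random variables, and let $h_0=1,h_1,h_2,\dots$ be arbitrary real numbers. We observe the *linear process started at rest*
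$$Y_t=\sum_{i=0}^{t-1}h_iw_{t-i},\qquad 1\le t\le N.$$
The main example is the autoregression
$$Y_t=a_1Y_{t-1}+\dots+a_pY_{t-p}+w_t,\qquad Y_t=0\ \text{ for }t\le0.\tag{1.1}$$
The best prediction of $Y_t$ from the past is $\mu_t=Y_t-w_t$.

A *linear predictor* is a sequence $g=(g_i)_{i\ge1}$, which predicts $Y_t$ by $(gY)_t=\sum_{i=1}^{t-1}g_iY_{t-i}$. Its risk along the trajectory is
$$R(g)=\frac1N\sum_{t=1}^N\big((gY)_t-\mu_t\big)^2 .$$
For a fixed $g$, this is the average conditional mean square error of prediction, minus the average variance of the noise. Given a dictionary $G$ of $M$ linear predictors, the least squares procedure selects
$$\hat g\in\operatorname*{argmin}_{g\in\operatorname{span}(G)}\sum_{t=1}^N\big(Y_t-(gY)_t\big)^2 .$$
When $G$ consists of the first $p$ lags, $\hat g$ is the classical fit of an autoregression of order $p$. The question is how large the excess risk $R(\hat g)-\inf_{\operatorname{span}(G)}R$ can be.

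For independent data, Lecué and Mendelson [13] showed that least squares in an $M$-dimensional space attains the rate $M/N$ under a small-ball condition, with no concentration of the design. For time series, the known answers depend on the process. The classical results concern one fixed model as $N\to\infty$: see [14] for stable roots, [5] for unit roots and [12] for arbitrary roots. Finite-sample bounds with a nearly linear dependence on the dimension appear in [3, 8, 9, 10, 22, 23]. For a single trajectory they require stability or mixing, and their constants or minimal sample sizes deteriorate as the roots approach the unit circle.

The benchmark for results that do not use mixing is the following inequality, whose asymptotic form is due to Lai and Wei [11]. Let $X$ be the $N\times M$ matrix of regressors and put $V=X^\top X$.

**Theorem 1.1 ([1]).** *Assume that $\mathbb E e^{\lambda w_t}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda$ and $t$, and fix a positive definite matrix $V_0$. With probability at least $1-\delta$,*
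$$\big\langle (V+V_0)^{-1}X^\top w,X^\top w\big\rangle\le\sigma^2\log\det(I+V_0^{-1}V)+2\sigma^2\log(1/\delta).$$

This controls the excess risk once one knows that $V\succeq V_0$. Simchowitz, Mania, Tu, Jordan and Recht [19] obtained such lower bounds for non-explosive systems by adapting the small-ball method [15] to dependent data. However, their estimate of the log-determinant involves the condition number of a Jordan basis, and each Jordan block of size $b$ contributes $b^2\log N$ to it. As pointed out in [10], this can be quadratic in the dimension. Explosive systems are treated in [17], with constants that depend on the system. We refer to [20] for a survey.

For a $p$-fold unit root, then, these results give the rate $p^2/N$ up to logarithms, although there are only $p$ parameters. To our knowledge, it has remained open whether least squares has a rate that is nearly linear in $p$ uniformly over the coefficients in (1.1), even over the stable ones. Our main result shows that it does.

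**Theorem A.** *There is an absolute constant $c$ for which the following holds. Assume that*

1. *$\mathbb E e^{\lambda w_t}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\mathbb R$ and $t\le N$;*
2. *$w_1$ has a density bounded by $L/\sigma$, where $L\ge1$.*

*Then, for every sequence $h$, every dictionary $G$ of $M$ linear predictors and every $0<\delta<1$, with probability at least $1-\delta$,*
$$R(\hat g)\le\inf_{g\in\operatorname{span}(G)}R(g)+c\,\sigma^2\,\frac{M\log(LN/\delta)}{N}.$$

Nothing is assumed about $h$ or $G$, and there is no minimal sample size. The second assumption is a small-ball condition. It concerns one innovation only, and its constant appears under a logarithm.

**Corollary 1.2.** *Under the assumptions of Theorem A, for every $a\in\mathbb R^p$, the least squares estimator $\hat a$ in (1.1) satisfies, with probability at least $1-\delta$,*
$$\sum_{t=1}^N\Big(\sum_{j=1}^p(\hat a_j-a_j)Y_{t-j}\Big)^2\le c\,\sigma^2p\log(LN/\delta).$$

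This is Theorem A for the dictionary of lags, in which case the infimum is zero. It gives a confidence ellipsoid that is valid on the whole of $\mathbb R^p$.

Heavy tails can be allowed at the price of a slower rate. For a fixed accuracy, the sample size remains of the order of $M\log M$.

**Theorem 1.3.** *Replace the first assumption of Theorem A by $\mathbb E|w_t|^q\le\sigma^q$ for some $q>2$. Then, with probability at least $1-\delta$,*
$$R(\hat g)\le\inf_{g\in\operatorname{span}(G)}R(g)+c\,\sigma^2\delta^{-2/q}\Big(\frac{M\log(LN/\delta)}{N}\Big)^{1-2/q}.$$

Since Theorem A holds for every $M$, the order of the autoregression can be selected among all possible values. Results on order selection usually restrict both the process and the largest order considered (see, e.g., [3, 18]). Let $G_p$ consist of the first $p$ lags and let $\hat g_p$ be the corresponding fit.

**Corollary 1.4.** *There is an absolute constant $c_0$ for which the following holds under the assumptions of Theorem A. Fix $K\ge c_0$, set $\operatorname{pen}(p)=K\sigma^2(p+1)\log(LN/\delta)$, and let $\hat p$ minimize $\sum_t(Y_t-(\hat g_pY)_t)^2+\operatorname{pen}(p)$ over $0\le p<N$. With probability at least $1-\delta$,*
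$$R(\hat g_{\hat p})\le3\min_{0\le p<N}\Big(\inf_{g\in\operatorname{span}(G_p)}R(g)+\frac{\operatorname{pen}(p)}N\Big).$$

One might expect the logarithm in Theorem A to be removable, as it is for independent data. It is not.

**Proposition 1.5.** *There are absolute constants $c_0,c_1,c_2>0$ for which the following holds. Let $c_0\le p<N\le e^{p/100}$. Consider (1.1) with standard Gaussian noise and $1-\sum_ja_jz^j=(1-z)^p$. With probability at least $1-c_1/\log p$,*
$$R(\hat g_p)\ge c_2\min\Big\{1,\frac{p\log p}N\Big\}.$$

By continuity, the same happens for stable models whose roots are close enough to $1$.

Together, the two bounds determine the sample complexity of least squares. Let $N(p,r)$ be the smallest integer such that, for all $N\ge N(p,r)$ and all $a\in\mathbb R^p$, one has $R(\hat g_p)\le r$ with probability at least $0.9$ under standard Gaussian noise. For every fixed $\alpha>0$, all large $p$ and all $p^{-\alpha}\le r<c_2$,
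$$N(p,r)\asymp_\alpha\frac{p\log p}{r}.$$
When $N$ is not bounded by a power of $p$, a gap between $\log p$ and $\log N$ remains, and we do not know how to close it.

Our method has some features in common with that of [13]. There, a small-ball estimate bounds the quadratic part of the excess loss from below. A VC-dimension count, which is insensitive to the size of the functions, makes that bound uniform over the class.

Here the uniform lower bound is false: by Theorem 1.1, an estimate $V\succeq c\,\mathbb EV$ would give the rate $p/N$, contradicting Proposition 1.5. We show instead that the set of filters on which the quadratic part *can* be small has a small volume. The small-ball estimate is applied to a determinant, and Bézout's theorem does the counting.

The argument relies on the commutativity of convolution, so it needs the innovations to be the only input to the process. Some restriction of this kind is unavoidable.

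**Proposition 1.6.** *For every large enough $N$ there are initial values $Y_{-1},Y_0$ for which the following holds. In the model $Y_t=4Y_{t-1}-4Y_{t-2}+w_t$ with standard Gaussian noise, the least squares regression of $Y_t$ on $(Y_{t-1},Y_{t-2})$, $1\le t\le N$, has risk at least $1/2$ with probability at least $0.9$.*

The mechanism behind this example is the one that makes least squares inconsistent for some explosive vector autoregressions [16, 17].

**Notation.** We identify $\mathbb R^N$ with the commutative algebra $\mathbb R[z]/(z^N)$. Thus $w=\sum_tw_tz^{t-1}$, $h=\sum_ih_iz^i$, $Y=hw$, and a linear predictor is an element with zero constant term. The Euclidean norm and inner product of coefficient vectors are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. We write $T_v$ for the matrix of multiplication by $v$. Its operator norm $\|T_v\|$ is at most the $\ell_1$ norm of $v$, so $\|T_v\|\le\sqrt N|v|$. The letters $c,c_1,\dots$ denote positive absolute constants, which may differ between occurrences.

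## 2. Proofs of Theorem A, Theorem 1.3 and Corollary 1.4

Put $\mathcal F=\{gh:g\in\operatorname{span}(G)\}$. This is a deterministic subspace of dimension $n\le M$, and its elements have zero constant term. We may assume that $n\ge1$.

Let $P$ be the orthogonal projection onto $\mathcal Fw=\{gY:g\in\operatorname{span}(G)\}$. Since $\hat gY=P(\mu+w)$, Pythagoras' theorem gives
$$N\Big(R(\hat g)-\inf_{g\in\operatorname{span}(G)}R(g)\Big)=|Pw|^2=\max_{f\in\mathcal F}\big(2\langle w,fw\rangle-|fw|^2\big).\tag{2.1}$$
The right-hand side is a multiplier term minus a quadratic term. The first two lemmas deal with the quadratic term, and the third with the multiplier term.

Fix an orthonormal basis $f_1,\dots,f_n$ of $\mathcal F$, and for $v\in\mathbb R^N$ set
$$D(v)=\det\big(\langle v^2f_i,v^2f_j\rangle\big)_{i,j\le n}.$$

**Lemma 2.1.** *If $w_1$ is independent of $(w_2,\dots,w_N)$ and has a density bounded by $L$, then $\mathbb P\big(D(w)<\varepsilon^{4n}\big)\le4L\varepsilon$ for every $\varepsilon>0$.*

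*Proof.* Condition on $w_2,\dots,w_N$. Since $w_1$ is the constant term of $w$, we have $w^2f_i=w_1^2f_i$ plus terms of lower degree in $w_1$. Hence $D(w)$ is a monic polynomial of degree $4n$ in $w_1$. By Pólya's theorem (see [2]), if $Q$ is a monic polynomial of degree $k$, then $\{t\in\mathbb R:|Q(t)|\le\varepsilon^k\}$ has Lebesgue measure at most $4\varepsilon$. ∎

For $\rho,\varepsilon>0$, let
$$\mathcal B=\big\{f\in\mathcal F:\ \text{there is }v\text{ with }\|T_v\|\le\rho,\ \|T_{fv}\|\le\rho\text{ and }D(v)\ge\varepsilon^{4n}\big\}.$$
The set $\mathcal B$ is deterministic, and it is closed because $v$ ranges over a compact set. It may contain filters of very large norm, since $v$ is allowed to depend on $f$. Its $n$-dimensional volume is nevertheless small.

**Lemma 2.2.** *One has $\operatorname{vol}(\mathcal B)\le(32N^3\rho^2/\varepsilon^2)^n$.*

*Proof.* For $f\in\mathcal F$ define the $2N\times2N$ matrices
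$$K_f=\begin{pmatrix}0&T_f\\-T_f^\top&0\end{pmatrix},\qquad\Phi(f)=(I+K_f)^{-1}.$$
As $K_f$ is skew-symmetric, $\det(I+K_f)\ge1$ and $\|\Phi(f)\|\le1$. Thus $\Phi$ maps $\mathcal F$ into $[-1,1]^{4N^2}$. By Cramer's rule, its coordinates are ratios of polynomials of degree at most $2N$ with a common positive denominator.

Let $J\Phi(f)=\det(d\Phi_f^\top d\Phi_f)^{1/2}$, where matrices carry the Hilbert–Schmidt norm. Lemma A.1 of the Appendix gives
$$\int_{\mathcal F}J\Phi(f)\,df\le(16N^3)^n.\tag{2.2}$$

We now bound $J\Phi$ from below on $\mathcal B$. Let $f\in\mathcal B$, and let $v$ be as in the definition of $\mathcal B$. The derivative of $\Phi$ in a direction $e\in\mathcal F$ is $d\Phi_f(e)=-\Phi(f)K_e\Phi(f)$, so
$$K_e=-(I+K_f)\,d\Phi_f(e)\,(I+K_f).$$
Multiply on the left by the block row $(T_v\ \ 0)$ and on the right by the block column $\binom0{T_v}$. Since $T_vT_f=T_fT_v=T_{fv}$, the result is
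$$T_vT_eT_v=-\begin{pmatrix}T_v&T_{fv}\end{pmatrix}d\Phi_f(e)\begin{pmatrix}T_{fv}\\T_v\end{pmatrix}.$$
Each of the two outer factors on the right has norm at most $\sqrt2\rho$. The first column of the left-hand side is $v^2e$. Therefore
$$|v^2e|\le2\rho^2\|d\Phi_f(e)\|_{HS}\qquad\text{for every }e\in\mathcal F.$$
After squaring, this compares two quadratic forms on $\mathcal F$. Comparing their determinants yields
$$J\Phi(f)\ge(2\rho^2)^{-n}D(v)^{1/2}\ge\big(\varepsilon^2/2\rho^2\big)^n.$$
The claim follows from (2.2). ∎

The next lemma uses the method of mixtures (see [1, 6]), with Lebesgue measure on $\mathcal B$ in place of the usual Gaussian measure. We allow the multipliers to differ from the innovations, as this is needed for Theorem 1.3.

**Lemma 2.3.** *Let $(w_t,\xi_t)_{t\le N}$ be independent random pairs. Assume that $\mathbb Ew_t^2\le1$, that $w_1$ has a density bounded by $L\ge1$, and that $\mathbb Ee^{\lambda\xi_t}\le e^{\lambda^2/2}$ for all $\lambda$ and $t$. Then, with probability at least $1-\delta$,*
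$$|P\xi|^2\le c\,n\log(LN/\delta).$$

*Proof.* Set $\varepsilon=\delta/(16L)$, $\rho=3N/\sqrt\delta$ and $\Lambda=(32N^3\rho^2/\varepsilon^2)^n$, and consider
$$Z=\int_{\mathcal B}\exp\Big(\langle\xi,fw\rangle-\tfrac12|fw|^2\Big)df.$$
Every $f\in\mathcal F$ has zero constant term, so $(fw)_t$ depends only on $w_1,\dots,w_{t-1}$. Integrating out the pairs in the order $t=N,N-1,\dots,1$ shows that the integrand has expectation at most $1$. By Lemma 2.2, $\mathbb EZ\le\Lambda$.

Note also that $\mathbb E\xi_t^2\le1$. By Markov's inequality and Lemma 2.1, with probability at least $1-\delta$,
$$|w|^2\le4N/\delta,\qquad|\xi|^2\le4N/\delta,\qquad D(w)\ge\varepsilon^{4n},\qquad Z\le4\Lambda/\delta.$$
We work on this event, on which $\|T_w\|\le\rho$.

Choose $\hat f\in\mathcal F$ with $\hat fw=P\xi$, and let $\mathcal Q\subset\mathcal F$ be a cube of side $2/(\rho\sqrt n)$ centered at $\hat f$. If $f\in\mathcal Q$ then $|f-\hat f|\le1/\rho$, so $|fw-P\xi|\le1$. Consequently,
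$$\|T_{fw}\|\le\sqrt N(|\xi|+1)\le\rho .$$
Taking $v=w$ in the definition of $\mathcal B$, we see that $\mathcal Q\subset\mathcal B$. Moreover, for $f\in\mathcal Q$,
$$\langle\xi,fw\rangle-\tfrac12|fw|^2=\tfrac12|P\xi|^2-\tfrac12|fw-P\xi|^2\ge\tfrac12\big(|P\xi|^2-1\big).$$
Hence
$$\Big(\frac2{\rho\sqrt n}\Big)^n\exp\Big(\frac{|P\xi|^2-1}2\Big)\le Z\le\frac{4\Lambda}\delta,$$
that is,
$$|P\xi|^2\le1+2\log(4/\delta)+2n\log\big(16\sqrt n\,N^3\rho^3/\varepsilon^2\big).$$
Since $n\le N$, the right-hand side is at most $cn\log(LN/\delta)$. ∎

**Proof of Theorem A.** The projection $P$ does not change when $w$ is rescaled. Apply Lemma 2.3 to the pairs $(w_t/\sigma,w_t/\sigma)$ and use (2.1). ∎

**Proof of Theorem 1.3.** By scaling, assume that $\sigma=1$. Put $\ell=\log(LN/\delta)$, and for $\tau>0$ let
$$\xi_t=w_t\mathbb 1_{\{|w_t|\le\tau\}}-\mathbb E\,w_t\mathbb 1_{\{|w_t|\le\tau\}}.$$
By Hoeffding's lemma, Lemma 2.3 applies to the pairs $(w_t,\xi_t/\tau)$. Also,
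$$\mathbb E(w_t-\xi_t)^2\le\mathbb Ew_t^2\mathbb 1_{\{|w_t|>\tau\}}\le\tau^{2-q}.$$
Using Lemma 2.3 and Markov's inequality, each at level $\delta/2$, we find that with probability at least $1-\delta$,
$$|Pw|^2\le2|P\xi|^2+2|w-\xi|^2\le c\,\tau^2M\ell+4N\tau^{2-q}/\delta.$$
Choose $\tau^q=N/(\delta M\ell)$ and use (2.1). ∎

**Proof of Corollary 1.4.** Let $P_p$ be the projection onto $E_p=\operatorname{span}(zY,\dots,z^pY)$, and let $P_p'$ be the projection onto $E_p+\mathbb R\mu$. Since $\mu=(h-1)w$ and $h-1$ has zero constant term, the second space is of the form $\mathcal Fw$ with $\dim\mathcal F\le p+1$.

Put $\beta_p=\operatorname{pen}(p)/4$. By Lemma 2.3 at level $\delta/N$ and a union bound, if $c_0$ is large enough then, with probability at least $1-\delta$,
$$|P_pw|^2\le|P_p'w|^2\le\beta_p\qquad\text{for all }0\le p<N.$$
Set $\alpha_p=|\mu-P_p\mu|^2=N\inf_{\operatorname{span}(G_p)}R$. Then
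$$|Y-P_pY|^2-|w|^2=\alpha_p+2\langle\mu-P_p\mu,w\rangle-|P_pw|^2 .$$
Because $\mu-P_p\mu\in E_p+\mathbb R\mu$, the middle term has absolute value at most $2\sqrt{\alpha_p\beta_p}\le\alpha_p/2+2\beta_p$. It follows that
$$\tfrac12\alpha_p+\beta_p\le|Y-P_pY|^2-|w|^2+\operatorname{pen}(p)\le\tfrac32\alpha_p+6\beta_p .$$
By the minimality of $\hat p$, for every $p$,
$$NR(\hat g_{\hat p})\le\alpha_{\hat p}+\beta_{\hat p}\le3\alpha_p+12\beta_p .\qquad∎$$

## 3. Proof of Proposition 1.5

Here $h=(1-z)^{-p}$ and the model is well specified, so $NR(\hat g_p)=|Pw|^2$. Put $J=z/(1-z)$. The polynomials $z^j(1-z)^{p-j}$, $1\le j\le p$, span the same space as $z,\dots,z^p$. Therefore $P$ is the projection onto $\operatorname{span}(Jw,\dots,J^pw)$.

Reflecting a zero of the polynomial $w$ from the inside of the unit disc to the outside, while keeping the constant term, decreases $|w|$. This is the classical minimum-phase factorization. We show that least squares can imitate this operation for the zeros within a distance of order $p/N$ from $1$.

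Set $\kappa=p/(100N)$ and
$$\Omega=\{s\in\mathbb C:|s|<\kappa,\ \operatorname{Re}s>1/N\}.$$
View $w$ as a polynomial of degree $N-1$. Let $s_1,\dots,s_k$ be the zeros of $s\mapsto w(e^{-s})$ in $\Omega$, counted with multiplicity, and put $S=\sum_i\operatorname{Re}s_i$.

**Lemma 3.1.** *With probability at least $1-c_1/\log p$,*
$$N/2\le|w|^2\le2N,\qquad k\le p,\qquad S\ge c\,\frac{p\log p}N .$$

*Proof.* With probability at least $1-c/p$, the first assertion holds and $|w(1)|\ge\sqrt N/p$. On the circle $|s|=2\kappa$ we have $|w(e^{-s})|\le\sqrt N|w|e^{2\kappa N}$. Jensen's formula and $N\le e^{p/100}$ then give, for large $p$,
$$k\log2\le2\kappa N+\log\big(p\sqrt{2N}\big)\le p\log2.$$

To estimate $S$ we integrate $u(s)=\log|w(e^{-s})|$ against the Laplacian of a test function, as is standard for zeros of random polynomials (see, e.g., [7]). Fix a smooth $\eta:\mathbb C\to[0,1]$ which equals $1$ for $|s|\le1/2$ and vanishes for $|s|\ge1$. Write $x=\operatorname{Re}s$ and set
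$$\varphi(s)=(x-1/N)_+\,\eta(s/\kappa).$$
The distributional Laplacian of $\varphi$ is a signed measure $\nu=\nu_1+\nu_2$ of total mass zero, where:

- $\nu_1$ is $\eta(s/\kappa)$ times length measure on the line $x=1/N$. For large $p$, its mass is between $\kappa/2$ and $2\kappa$.
- $\nu_2$ is supported in $\Omega$ and has a density bounded in absolute value by $c/\kappa$.

In particular, the total variation of $\nu$ is at most $c\kappa$. By Green's formula,
$$2\pi S\ge2\pi\sum_i\varphi(s_i)=\int u\,d\nu .$$

Write $u(s)=\frac12\log(1/x)+\psi(s)$. For $1/N\le x\le1$,
$$\mathbb E|w(e^{-s})|^2=\sum_{t=0}^{N-1}e^{-2tx}\asymp1/x .$$
Thus $e^{\psi(s)}$ has a bounded second moment. By considering the real or the imaginary part of $w(e^{-s})$, it also dominates the absolute value of a Gaussian variable of variance at least $c$. Hence $\mathbb E|\psi(s)|\le c$, and $\mathbb E\big|\int\psi\,d\nu\big|\le c\kappa$.

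Next, $\nu$ has total mass zero, and the integral of $\log(\kappa/x)$ over $\Omega$ is at most $2\kappa^2$. Therefore
$$\int\tfrac12\log(1/x)\,d\nu=\int\tfrac12\log(\kappa/x)\,d\nu\ge\frac\kappa4\log(\kappa N)-c\kappa .$$
By Markov's inequality, $\big|\int\psi\,d\nu\big|\le(\kappa/16)\log p$ with probability at least $1-c/\log p$. Since $\kappa N=p/100$, on that event $2\pi S\ge(\kappa/8)\log p$ for large $p$. ∎

We work on the event of Lemma 3.1. Put $\zeta_i=e^{-s_i}$ and
$$B(z)=\prod_{i=1}^k\frac{1-\bar\zeta_iz}{1-z/\zeta_i}.$$
The set $\Omega$ is symmetric under conjugation, so $B$ has real coefficients. The $\zeta_i$ are zeros of $w$, so $Bw$ is a polynomial of degree at most $N-1$. On the unit circle $|B|=\prod_i|\zeta_i|=e^{-S}$, and Parseval's identity gives
$$|Bw|=e^{-S}|w|.\tag{3.1}$$

It remains to approximate $B$ by a polynomial of degree $p$ in $J$. Substituting $z=J/(1+J)$,
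$$B=\prod_{i=1}^k\frac{1+(1-\bar\zeta_i)J}{1+(1-1/\zeta_i)J}=1+\sum_{j\ge1}b_jJ^j .$$
Both $|1-\bar\zeta_i|$ and $|1-1/\zeta_i|$ are at most $2\kappa$. As a function of a complex variable $J$, the product is therefore analytic and bounded by $3^k\le3^p$ on the disc $|J|\le1/(4\kappa)$. By Cauchy's estimate, $|b_j|\le3^p(4\kappa)^j$.

In $\mathbb R[z]/(z^N)$, the $\ell_1$ norm of $J^j$ is $\binom{N-1}j\le(eN/j)^j$. Hence the remainder $r=\sum_{j>p}b_jJ^j$ satisfies
$$\|T_r\|\le3^p\sum_{j>p}\Big(\frac{4e\kappa N}p\Big)^j=3^p\sum_{j>p}\Big(\frac e{25}\Big)^j\le e^{-p}.$$

The vector $Bw-rw=w+\sum_{j=1}^pb_jJ^jw$ differs from $w$ by an element of the range of $P$. By (3.1),
$$|w-Pw|\le|Bw-rw|\le(e^{-S}+e^{-p})|w|,$$
and therefore
$$\frac{|Pw|^2}N\ge\frac{|w|^2}N\big(1-e^{-2S}-3e^{-p}\big).$$
By Lemma 3.1, $|w|^2\ge N/2$ and $1-e^{-2S}\ge c\min\{1,p\log p/N\}$. The term $3e^{-p}$ is negligible in comparison, because $N\le e^{p/100}$. This proves the proposition. ∎

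## Appendix

We first prove the volume estimate used in Lemma 2.2. Bounds of this type are classical in real algebraic geometry (see [21]).

**Lemma A.1.** *Let $\Phi=(Q_1/Q,\dots,Q_m/Q)$ map $\mathbb R^n$ into $[-1,1]^m$, where $Q,Q_1,\dots,Q_m$ are polynomials of degree at most $d$ and $Q>0$. Then*
$$\int_{\mathbb R^n}\det(d\Phi^\top d\Phi)^{1/2}\le(2md)^n.$$

*Proof.* For $I\subset\{1,\dots,m\}$ with $|I|=n$, let $\Phi_I$ consist of the coordinates in $I$. By the Cauchy–Binet formula, the integrand is at most $\sum_I|\det d\Phi_I|$.

By the area formula, $\int|\det d\Phi_I|$ is the integral, over $y\in[-1,1]^I$, of the number of points at which $\Phi_I=y$ and $\det d\Phi_I\ne0$. These points are non-degenerate solutions of the system $Q_i-y_iQ=0$, $i\in I$. By Bézout's theorem (see [4]), a system of $n$ real polynomial equations of degree at most $d$ in $n$ unknowns has at most $d^n$ non-degenerate solutions. Each of the $\binom mn\le m^n$ sets $I$ thus contributes at most $(2d)^n$. ∎

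**Proof of Proposition 1.6.** Take $Y_0=K$ and $Y_{-1}=K/2$. The model is well specified, so the risk is $|Pw|^2/N$, where $P$ is the projection onto the span of the two regressors.

The process $U_t=Y_t-2Y_{t-1}$ satisfies $U_0=0$ and $U_t=2U_{t-1}+w_t$, so it does not depend on $K$. Also, $Y_t/K\to2^t$ as $K\to\infty$. Set $\gamma=\sum_{s=1}^N2^{-s}w_s$. The vector $v^{(K)}$ with coordinates $2(\gamma Y_{t-1}/K-U_{t-1})$ lies in the range of $P$. As $K\to\infty$, it converges to the vector $v$ with coordinates
$$v_t=2\big(\gamma2^{t-1}-U_{t-1}\big)=\sum_{s=t}^N2^{t-s}w_s .$$

The linear map $w\mapsto v$ has norm at most $2$, so $\langle v,w\rangle$ and $|v|^2$ have variances at most $cN$. Moreover, $\mathbb E\langle v,w\rangle=N$ and $\mathbb E|v|^2\le4N/3$. By Chebyshev's inequality, if $N$ is large then $\langle v,w\rangle^2/|v|^2\ge0.6N$ with probability at least $0.95$. Since
$$|Pw|^2\ge\langle v^{(K)},w\rangle^2/|v^{(K)}|^2,$$
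the claim follows for all sufficiently large $K$. ∎
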